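\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[american]{babel}

\title[Cauchy-Davenport and a Nullstellensatz for systems]{A Cauchy-Davenport theorem and a Nullstellensatz for systems over $\mathbb{F}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\begin{abstract}
Consider a system $a_1x_1+\dots+a_\ell x_\ell=b$ of $n$ linear equations over $\F_p$, in which each unknown $x_i$ must lie in a prescribed nonempty set $S_i$. We prove that it has a solution for every $b$ as soon as
$$\sum_{a_i\notin V}(|S_i|-1)\ge p\codim V-1$$
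for every proper subspace $V$ of $\F_p^n$, provided that $n\le p$ and that the linear dependencies among the $a_i$ lift modulo $p^2$. This proviso holds for any fixed integer system outside an explicit finite set of primes, and for all systems of a given size once $p$ is large. The bound is best possible, and for $n=1$ it is that of Cauchy and Davenport. We deduce an analogue for measurable subsets of a torus, the matrix choosability conjecture of DeVos for each size and all large primes, and an extension to systems of the Nullstellensatz of Balandraud and Girard. The proof combines the Combinatorial Nullstellensatz with the decomposition theorem of Deligne and Illusie.
\end{abstract}

\maketitle

\section{Introduction}
Much of zero-sum combinatorics turns on two questions. Can given linear equations be solved with unknowns taken from prescribed sets, and how much do the solutions remember about the equations? For a single equation over $\F_p$ with nonzero coefficients, both have optimal answers. By the Cauchy-Davenport Theorem, there is a solution in $S_1\times\dots\times S_\ell$ whenever $\sum(|S_i|-1)\ge p-1$. By a theorem of Balandraud and Girard \cite{BG}, the $0$-$1$ solutions of a homogeneous equation in more than $p$ unknowns span the hyperplane it defines. Our purpose is to extend both results to systems.

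\medskip
Throughout, $p$ is a prime and $A=(a_1,\dots,a_\ell)$ is a sequence of nonzero vectors spanning $\F_p^n$. Given nonempty sets $S_1,\dots,S_\ell\subset\F_p$ and $b\in\F_p^n$, we consider the system
\begin{equation}
\label{system}
a_1x_1+\dots+a_\ell x_\ell=b,\qquad x_i\in S_i.
\end{equation}
Reducing it modulo a subspace $V$ leaves $\codim V$ equations, which involve only the terms lying outside $V$. A criterion for solvability must therefore take all these quotients into account. Ours reads
\begin{equation}
\label{cond}
\sum_{a_i\notin V}(|S_i|-1)\ge p\codim V-1\quad\text{for every proper subspace $V$ of $\F_p^n$.}
\end{equation}

Earlier work mostly concerns $S_i=\{0,1\}$, where Peng \cite{Pe} settled the case $n=2$. The additive basis conjecture \cite{JLPT,ALM} asserts that (\ref{system}) is then solvable when $A$ is a union of $c(p)$ bases, possibly with $c(p)=p$. Alon, Linial and Meshulam \cite{ALM} showed that $O(p\log n)$ bases suffice. Nagy, Pach and Tomon \cite{NPT} proved the analogue in which $\{0,1\}$ is replaced by a suitable set of size $O(\log p)$, and Yu \cite{Yu} proved that $c(3)\le4$. For incidence matrices of graphs, $p$ spanning trees suffice by recent work of Jafari \cite{Ja}; see also \cite{Na}.

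Less is known for arbitrary sets. Herdade, Kim and Kopparty \cite{HKK} gave lower bounds for the number of attainable vectors $b$, and DeVos \cite{DV} made a precise conjecture for unions of two bases. To our knowledge, the sufficiency of (\ref{cond}) for $n\ge3$ was not known even asymptotically, for a fixed integer system and $p\to\infty$.

\medskip
We say that $A$ is \emph{liftable} if its terms have lifts to $(\Z/p^2\Z)^n$ such that every $n\times n$ minor which vanishes modulo $p$ also vanishes modulo $p^2$. Our main result is the following.

\begin{theo}
\label{main}
Let $n\le p$ and let $A$ be a liftable sequence in $\F_p^n$. If $S_1,\dots,S_\ell$ satisfy {\rm(\ref{cond})}, then {\rm(\ref{system})} has a solution for every $b\in\F_p^n$.
\end{theo}

For every $n$ and every odd $p$, the conclusion can fail when a single one of the inequalities (\ref{cond}) is missed by one (see Section \ref{section : conclusion}). The hypothesis on $A$ puts no restriction on the sets $S_i$, and it holds in the usual settings of additive combinatorics.

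\begin{prop}
\label{classes}
For every $m\ge1$ there is an integer $p_0(m)\ge m$ such that $A$ is liftable in each of the following cases.
\begin{itemize}
\item[$(i)$] One has $n\le2$.
\item[$(ii)$] $A$ is the reduction of an integer matrix, and $p$ divides none of the nonzero $n\times n$ minors of this matrix.
\item[$(iii)$] The terms of $A$ lie on at most $m$ lines through the origin, and $p\ge p_0(m)$.
\end{itemize}
\end{prop}

In case $(iii)$ one has $n\le m\le p$. Hence Theorem \ref{main} applies to \emph{all} systems in $\ell$ unknowns once $p\ge p_0(\ell)$. For instance, if no subspace $V$ contains more than $\ell\dim V/n$ terms, then any sets of size at least $np/\ell+1$ contain a solution. Letting $p$ tend to infinity gives a continuous statement, whose case $n=1$ follows from Macbeath's theorem \cite{Ma}.

\begin{cor}
\label{torus}
Let $K=(\mathbb{R}/\Z)^r$, with Haar probability measure $\mu$. Let $a_1,\dots,a_\ell$ be nonzero vectors in $\Z^n$ and let $E_1,\dots,E_\ell\subset K$ be sets of positive measure such that
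$$\sum_{a_i\notin V}\mu(E_i)>\codim V$$
for every proper subspace $V$ of $\mathbb{Q}^n$. Then every $b\in K^n$ can be written as $a_1x_1+\dots+a_\ell x_\ell$ with $x_i\in E_i$.
\end{cor}

A matrix $M\in\mathrm{GL}_n(\F_p)$ is \emph{$(\alpha,\beta)$-choosable} if, for all sets $X_i\subset\F_p$ of size $\alpha$ and $Y_i\subset\F_p$ of size $\beta$, there is $x\in\prod X_i$ with $Mx\in\prod Y_i$. DeVos \cite{DV} conjectured that $M$ is always $(k+2,p-k)$-choosable, which strengthens the Alon-Jaeger-Tarsi conjecture (see \cite{NPT}). We obtain this for each $n$ and all large $p$, uniformly in $k$.

\begin{cor}
\label{devos}
If $p\ge p_0(2n)$, then every $M\in\mathrm{GL}_n(\F_p)$ is $(k+2,p-k)$-choosable for all $k\in[0,p-2]$.
\end{cor}

Our second theorem is the dual form of the first. It concerns linear forms which have to avoid prescribed values.

\begin{theo}
\label{dual}
Let $n\le p$ and let $A$ be a liftable sequence in $\F_p^n$. Let $T_1,\dots,T_\ell$ be nonempty proper subsets of $\F_p$ such that
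$$\sum_{a_i\in V}(|T_i|+1)\le p\dim V+1$$
for every subspace $V$. Then there is $y\in\F_p^n$ with $a_i\cdot y\notin T_i$ for all $i$.
\end{theo}

As an example, let $A$ consist of the nonzero $0$-$1$ vectors and let $p>n!$. A subspace of dimension $r$ contains at most $2^r-1$ of them. Thus, if at most $np/(2^n-1)-1$ values are forbidden for each nonempty subsum of $(y_1,\dots,y_n)$, then some sequence avoids them all. This gains a factor of about $n$ over the union bound.

\medskip
We then turn to the second question. Let $\mathcal{S}_A^b$ be the set of $0$-$1$ solutions to $\sum a_ix_i=b$, and write $\mathcal{S}_A=\mathcal{S}_A^0$. The case $n=1$ of the next result is the theorem of Balandraud and Girard quoted above.

\begin{theo}
\label{null}
Assume that $n=1$, or that $A$ takes at most $m$ distinct values and $p\ge p_0(m+1)$. If more than $p\codim V$ terms of $A$ lie outside $V$, for every proper subspace $V$, then for all $b\in\F_p^n$ the affine hull of $\mathcal{S}_A^b$ has dimension $\ell-n$.
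\end{theo}

\begin{cor}
\label{reconstruction}
Under the assumptions of Theorem \ref{null}, the set $\mathcal{S}_A\setminus\{0\}$ has at least $\ell-n$ minimal elements for inclusion. Moreover, a sequence $A'$ of $\ell$ vectors over $\F_p$ satisfies $\mathcal{S}_A\subset\mathcal{S}_{A'}$ if and only if it is the image of $A$ under a linear map.
\end{cor}

The obstacle to using the Combinatorial Nullstellensatz for systems is that the relevant coefficients are permanents, which have no closed form and may vanish modulo $p$. Balandraud and Girard observed that two neighboring coefficients of their polynomial cannot vanish together. We prove a general statement of this kind, Theorem \ref{key}, for a cluster of coefficients indexed by the bases of $A$.

To do so, we read these coefficients as values of the Cartier operator on logarithmic forms. Deriving surjectivity of this operator from the theorem of Deligne and Illusie is an idea of Hara \cite{Ha} and of Mehta and Srinivas \cite{MS}. Computing the twisted cohomology of an arrangement with global logarithmic forms is an idea of Esnault, Schechtman and Viehweg \cite{ESV}. The exact threshold comes from combining the two. For $n=2$, closely related coefficients appear in \cite{Mo,SV}.

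\medskip
Section \ref{section : tools} collects the results we quote. Section \ref{section : key} deals with liftable sequences and contains the proof of Theorem \ref{key}. Theorems \ref{main} and \ref{dual} and their corollaries are proved in Section \ref{section : existence}, and Theorem \ref{null} in Section \ref{section : null}. Section \ref{section : conclusion} discusses sharpness and what remains open.

\section{Some tools}
\label{section : tools}

We begin with the Combinatorial Nullstellensatz.

\begin{theo}[Alon \cite{Al}]
\label{CN}
Let $P\in\F_p[X_1,\dots,X_\ell]$ have degree $\sum u_i$ and a nonzero coefficient at $\prod X_i^{u_i}$. If $|S_i|>u_i$ for all $i$, then $P$ does not vanish identically on $S_1\times\dots\times S_\ell$.
\end{theo}

A \emph{basis} of $A$ is a set $B\subset[1,\ell]$ such that $(a_i)_{i\in B}$ is a basis of $\F_p^n$. We write $1_B$ for the indicator vector of $B$, and $1_j$ for that of $\{j\}$. For a vector $s=(s_1,\dots,s_\ell)$ of nonnegative integers and a subspace $V$, we set $|s|=\sum s_i$ and $s(V)=\sum_{a_i\in V}s_i$. Note that
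\begin{equation}
\label{super}
s(V+V')+s(V\cap V')\ge s(V)+s(V').
\end{equation}
We call $s$ \emph{balanced} if it is the sum of the indicator vectors of $p$ bases, not necessarily distinct. In that case $|s|=pn$, and $s(V)\le p\dim V$ for all $V$. The matroid packing and covering theorems take the following form.

\begin{theo}[Edmonds \cite{Ed}]
\label{edmonds}
Let $s$ be a vector of $\ell$ nonnegative integers.
\begin{itemize}
\item[$(i)$] If $|s|-s(V)\ge p\codim V$ for all $V$, there is a balanced vector $s'\le s$.
\item[$(ii)$] If $s(V)\le p\dim V$ for all $V$, there is a balanced vector $s'\ge s$.
\end{itemize}
\end{theo}

Next, let $\mathcal{A}$ be a nonempty finite set of hyperplanes in $\PP^d$ over $\F_p$. A \emph{flat} is a nonempty intersection of one or more of them, and $I_Z$ denotes the ideal sheaf of a flat $Z$. A set $\mathcal{G}$ of flats is a \emph{building set} if every flat $Z$ is the transversal intersection of the minimal members of $\mathcal{G}$ which contain $Z$. Let $X_{\mathcal{G}}$ be the blow-up of $\PP^d$ along $\prod_{Z\in\mathcal{G}}I_Z$. For the next theorem in arbitrary characteristic, see also \cite{Li}.

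\begin{theo}[De Concini-Procesi \cite{DP}]
\label{wonderful}
The variety $X_{\mathcal{G}}$ is smooth and projective. It can also be obtained by blowing up the strict transforms of the members of $\mathcal{G}$ in order of increasing dimension. The reduced preimage $D$ of $\bigcup\mathcal{A}$ is a simple normal crossing divisor, with one component $D_Z$ for each $Z\in\mathcal{G}$. The pullback of $H\in\mathcal{A}$ is $\sum_{Z\subset H}D_Z$.
\end{theo}

When $\mathcal{G}$ consists of all flats, we call $(X_{\mathcal{G}},D)$ the \emph{wonderful model} of $\mathcal{A}$.

\medskip
Finally, let $X$ be a smooth variety of dimension $d$ over $\F_p$, with Frobenius morphism $F$. The \emph{Cartier operator} $C$ acts additively on rational $d$-forms, kills exact forms, and satisfies $C(f^p\omega)=fC(\omega)$. On affine space, put $dz=dz_1\wedge\dots\wedge dz_d$. For a polynomial $g$, one has $C(g\,dz)=g^*dz$, where $g^*$ is a polynomial whose constant term is the coefficient of $(z_1\cdots z_d)^{p-1}$ in $g$.

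In the following statement, $(i)$ is the logarithmic Cartier isomorphism, $(ii)$ is \cite[Lemma 3.3]{Ha}, and $(iii)$ is the theorem of Deligne and Illusie. For $(i)$ and $(iii)$, see \cite[\S4.2]{DI} or \cite[\S\S9--10]{EV}.

\begin{theo}
\label{DI}
Let $D$ be a simple normal crossing divisor on $X$.
\begin{itemize}
\item[$(i)$] The operator $C$ identifies the $d$-th cohomology sheaf of $F_*\Omega_X^\bullet(\log D)$ with $\Omega_X^d(\log D)$.
\item[$(ii)$] If $N$ is a divisor with $0\le N\le(p-1)D$, then the inclusion of $F_*\Omega_X^\bullet(\log D)$ in $F_*(\Omega_X^\bullet(\log D)(N))$ is a quasi-isomorphism.
\item[$(iii)$] If $d<p$, and if $X$ and the components of $D$ have a smooth lift to $\Z/p^2\Z$, then $F_*\Omega_X^\bullet(\log D)$ is isomorphic to the direct sum of its shifted cohomology sheaves in the derived category of $\mathcal{O}_X$-modules.
\end{itemize}
\end{theo}

We will use it through the following consequence.

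\begin{lem}
\label{onto}
Let $(X,D)$ be as in Theorem \ref{DI} $(iii)$. Let $E$ be a divisor supported on $D$, and put $R=\lceil E/p\rceil$ and $\mathcal{K}^\bullet=\Omega_X^\bullet(\log D)(-E)$. If $H^q(X,\mathcal{K}^k)=0$ for all $q>0$ and all $k$, then
$$C:H^0(X,\mathcal{K}^d)\longrightarrow H^0\big(X,\Omega_X^d(\log D)(-R)\big)$$
is surjective.
\end{lem}

\begin{proof}
The divisor $N=pR-E$ has coefficients in $[0,p-1]$, and the projection formula gives
$$F_*\mathcal{K}^\bullet=\mathcal{O}_X(-R)\otimes F_*\big(\Omega_X^\bullet(\log D)(N)\big).$$
By Theorem \ref{DI}, this complex is isomorphic to the direct sum of its shifted cohomology sheaves, and $C$ identifies the top one, $\mathcal{H}^d$, with $\Omega_X^d(\log D)(-R)$. Hence the natural map $\mathbb{H}^d(X,\mathcal{K}^\bullet)\to H^0(X,\mathcal{H}^d)$ is surjective. By the vanishing assumption, the hypercohomology of $\mathcal{K}^\bullet$ is the cohomology of its complex of global sections. Thus $H^0(X,\mathcal{K}^d)\to\mathbb{H}^d(X,\mathcal{K}^\bullet)$ is surjective too. The composite of these two maps is $C$.
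\end{proof}

\section{Liftable sequences and neighboring coefficients}
\label{section : key}

In this section, we check the two hypotheses of Lemma \ref{onto} for wonderful models, and then deduce our nonvanishing theorem. To each term of $A$ we attach the linear form $L_i(y)=a_i\cdot y$, and the hyperplane $L_i=0$ of $\PP^{n-1}$.

\subsection{Liftable sequences}

\begin{proof}[Proof of Proposition \ref{classes}]
Case $(ii)$ is clear. In the other cases, it suffices to lift one term on each line, and to lift the remaining terms as multiples of these. For $n\le2$, any lifts will do.

For $(iii)$, fix $n\le m'\le m$ and a set of $n\times n$ minors of the generic $n\times m'$ matrix. Let $Y$ be the scheme over $\Z$ on which these minors vanish. By generic smoothness in characteristic zero and Noetherian induction, there is $N\ge1$ such that $Y_{\Z[1/N]}$ is, as a set, a finite union of locally closed subschemes which are smooth over $\Z[1/N]$. If $p\nmid N$, every $\F_p$-point of $Y$ lies on one of them, and so lifts to a $\Z/p^2\Z$-point of $Y$. For a given $m$, there are only finitely many schemes $Y$ to consider.
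\end{proof}

\begin{lem}
\label{lift}
Let $n\ge2$ and let $A$ be liftable. Then the wonderful model of the hyperplanes $L_i=0$, together with the components of its boundary, has a smooth lift to $\Z/p^2\Z$.
\end{lem}

\begin{proof}
Fix lifts $\tilde a_i$ as in the definition. For a subspace $V$ spanned by terms of $A$, let $\tilde V$ be the module generated by the $\tilde a_i$ with $a_i\in V$. Choose a basis $B$ of $A$ containing a basis $B'$ of $V$. If $a_i\in V$, then by Cramer's rule the coordinates of $\tilde a_i$ along $B\setminus B'$ are multiples of minors which vanish modulo $p$, hence modulo $p^2$. So $\tilde V$ is the free direct summand generated by the lifts of $B'$. Since $V\subset V'$ implies $\tilde V\subset\tilde V'$, all flats lift to linear subspaces of $\PP^{n-1}$ over $\Z/p^2\Z$, and inclusions are preserved.

Now blow up the lifted flats in order of increasing dimension. When the turn of $Z$ comes, the center lies in the strict transform of each later flat containing $Z$. It is disjoint from the strict transform of any other later flat $Z'$. Indeed, disjointness can be checked modulo $p$, where $Z\cap Z'$ is empty or has already been blown up. The blow-up of a smooth scheme along a smooth center is smooth and commutes with base change. By induction, the ambient scheme and the strict transforms of the later flats remain smooth over $\Z/p^2\Z$, with the expected reductions. At the end, the pullback of the exceptional divisor attached to $Z$ is locally principal and reduces to $D_Z$. It is therefore a smooth lift of $D_Z$.
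\end{proof}

\subsection{Logarithmic forms}
Over $\mathbb{C}$, the next lemma is a classical consequence of theorems of Brieskorn and Deligne (see \cite{ESV}). For forms of top degree, the vanishing in any characteristic is in \cite{Eu}. We need all degrees over $\F_p$, so we include a proof by deletion and restriction.

\begin{lem}
\label{acyclic}
Let $(X,D)$ be the wonderful model of a nonempty arrangement $\mathcal{A}$ in $\PP^d$. Then $H^q(X,\Omega_X^k(\log D))=0$ for all $q>0$ and all $k$. Moreover, $H^0(X,\Omega_X^k(\log D))$ is spanned by wedge products of forms $\dlog(L/L')$, where $L$ and $L'$ are equations of members of $\mathcal{A}$.
\end{lem}

\begin{proof}
We argue by induction on $d$ and $|\mathcal{A}|$, the case of a point being trivial. If $\mathcal{A}=\{H\}$, then $X=\PP^d$ and $\Omega^1_X(\log H)\cong\mathcal{O}(-1)^{\oplus d}$. The claim follows, as $\mathcal{O}(-k)$ has no cohomology for $1\le k\le d$.

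Otherwise, pick $H\in\mathcal{A}$ and let $(X',D')$ be the wonderful model of $\mathcal{A}'=\mathcal{A}\setminus\{H\}$. Let $\mathcal{G}$ consist of $H$ and of the flats of $\mathcal{A}'$. A flat of $\mathcal{A}$ outside $\mathcal{G}$ equals $Z\cap H$, where $Z$ is the smallest flat of $\mathcal{A}'$ containing it, and $Z\not\subset H$. Hence $\mathcal{G}$ is a building set for $\mathcal{A}$. Since $I_H$ is invertible, we have $X_{\mathcal{G}}=X'$, with boundary $D'+D_H$. Here $D_H$ is the strict transform of $H$, that is, the blow-up of $H$ along the product of the ideals of the $Z\cap H$, where $Z$ runs over the flats of $\mathcal{A}'$. Thus $(D_H,D'|_{D_H})$ is the wonderful model of the arrangement induced on $H$.

The variety $X$ is obtained from $X'$ by blowing up a product of ideals of the form $(I_Z+I_H)\mathcal{O}_{X'}$. Each of them is locally generated by two monomials in equations of the components of $D'+D_H$. So $\rho:X\to X'$ is, \'etale locally on $X'$, a base change of a proper birational morphism of smooth toric varieties. Consequently, $R\rho_*\mathcal{O}_X=\mathcal{O}_{X'}$ and
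$$\Omega_X^k(\log D)=\rho^*\Omega_{X'}^k(\log(D'+D_H)).$$
We may therefore compute on $X'$, where we have the residue sequence
$$0\to\Omega_{X'}^k(\log D')\to\Omega_{X'}^k(\log(D'+D_H))\to\Omega_{D_H}^{k-1}(\log D'|_{D_H})\to0.$$
By induction, the outer terms have no higher cohomology, so neither has the middle one. Finally, let $\eta$ be a wedge product of $k-1$ forms $\dlog(L/L')$ coming from $\mathcal{A}'$. If $L_H$ defines $H$ and $L'$ defines a member of $\mathcal{A}'$, then $\dlog(L_H/L')\wedge\eta$ has residue $\eta|_{D_H}$. By induction, these residues span the global sections of the right-hand term, and the second assertion follows.
\end{proof}

\subsection{Neighboring coefficients}
For a polynomial $f\in\F_p[y_1,\dots,y_n]$ of degree at most $(p-1)n$, let $\tau(f)$ be its coefficient at $(y_1\cdots y_n)^{p-1}$. Summing each monomial over $\F_p^n$ gives
\begin{equation}
\label{sum}
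\tau(f)=(-1)^n\sum_{y\in\F_p^n}f(y).
\end{equation}
In particular, $\tau$ is invariant under linear changes of coordinates. We write $L^s=\prod_iL_i^{s_i}$.

\begin{theo}
\label{key}
Let $n\le p$, let $A$ be liftable, and let $s$ be balanced. For every $j$ with $s_j\ge1$, there is a basis $B$ such that $j\in B$, $1_B\le s$ and
$$\tau\big(L^{s-1_B}\big)\neq0.$$
\end{theo}

\begin{proof}
For $n=1$, the polynomial $L^{s-1_j}$ is a nonzero multiple of $y_1^{p-1}$. So let $d=n-1\ge1$. We discard the terms with $s_i=0$; the others still form a liftable spanning sequence. Let $(X,D)$ be the wonderful model of the hyperplanes $L_i=0$. The components of $D$ correspond to the nonzero proper subspaces $V$ spanned by terms of $A$, and we denote them by $D_V$.

Choose coordinates such that $L_j=y_n$, and put $z_k=y_k/y_n$ for $k\in[1,d]$. The functions
$$f_i=L_i/L_j,\qquad f_B=\prod_{i\in B}f_i,\qquad\varphi=\prod_{i=1}^\ell f_i^{s_i}$$
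are polynomials in $z$. Let $\varepsilon_V=1$ if $a_j\in V$, and $\varepsilon_V=0$ otherwise. By Theorem \ref{wonderful}, the order of $f_i$ along $D_V$ is $1-\varepsilon_V$ if $a_i\in V$, and $-\varepsilon_V$ if not. Since $|s|=pn$, the divisor of $\varphi$ is
$$E=\sum_V\big(s(V)-pn\varepsilon_V\big)D_V.$$
Put $R=\lceil E/p\rceil$. The sheaves $\Omega_X^k(\log D)(-E)=\varphi\,\Omega_X^k(\log D)$ have no higher cohomology, by Lemma \ref{acyclic}. As $d<p$, Lemmas \ref{lift} and \ref{onto} show that
\begin{equation}
\label{surj}
C:\varphi\,H^0\big(X,\Omega_X^d(\log D)\big)\longrightarrow H^0\big(X,\Omega_X^d(\log D)(-R)\big)
\end{equation}
is surjective.

\smallskip
We first describe the source of (\ref{surj}). For $B=\{i_1,\dots,i_n\}$, one has
$$\dlog(f_{i_1}/f_{i_n})\wedge\dots\wedge\dlog(f_{i_d}/f_{i_n})=\pm\det(a_{i_1},\dots,a_{i_n})\,\frac{dz}{f_B}.$$
So $dz/f_B$ is a global section of $\Omega_X^d(\log D)$ for every basis $B$. By Lemma \ref{acyclic}, the space of such sections is spanned by wedge products of the forms $\dlog f_i=\dlog(f_i/f_j)$. It is thus spanned by the forms $dz/f_B$, where $B$ is a basis containing $j$.

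\smallskip
We now check that $dz$ belongs to the target of (\ref{surj}). It is regular outside $D$. Given $V$, choose a basis $B$ having $\dim V$ terms in $V$. Then $dz$ is the product of the logarithmic form $dz/f_B$ and the function $f_B$. Since $s$ is balanced, the order of $f_B$ along $D_V$ is
$$\dim V-n\varepsilon_V\ge\lceil s(V)/p\rceil-n\varepsilon_V,$$
and the right-hand side is the coefficient of $D_V$ in $R$.

\smallskip
Therefore, there are scalars $\gamma_B\in\F_p$, indexed by the bases containing $j$, such that
$$C\Big(\sum_B\gamma_B\frac{\varphi}{f_B}\,dz\Big)=dz.$$
Comparing constant terms, we find a basis $B$ containing $j$ for which the polynomial $\varphi/f_B$ has a nonzero coefficient at $(z_1\cdots z_d)^{p-1}$. This polynomial is obtained by setting $y_n=1$ in $L^{s-1_B}$, which is homogeneous of degree $(p-1)n$. Hence the coefficient in question is $\tau(L^{s-1_B})$.
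\end{proof}

\section{Solutions in prescribed sets}
\label{section : existence}

\subsection{Proofs of Theorems \ref{main} and \ref{dual}}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s_i=|S_i|-1$ and $\delta(V)=|s|-s(V)-p\codim V$. Then $\delta\ge-1$ and $\delta(\F_p^n)=0$. By (\ref{super}), we have
$$\delta(V+V')+\delta(V\cap V')\le\delta(V)+\delta(V'),$$
so the subspaces with $\delta(V)=-1$ are closed under sums. They all lie in one proper subspace, and we choose a term $a_j$ outside it. Then $s+1_j$ satisfies the hypothesis of Theorem \ref{edmonds} $(i)$, which provides a balanced vector $s'\le s+1_j$.

Apply Theorem \ref{key} to $s'$, with the index $j$ if $s'_j\ge1$, and with any index in the support of $s'$ otherwise. In both cases, the vector $u=s'-1_B$ satisfies
$$0\le u\le s,\qquad|u|=(p-1)n,\qquad\tau(L^u)\neq0.$$

Write $a_i=(a_{i1},\dots,a_{in})$ and $b=(b_1,\dots,b_n)$, and consider
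$$P(X_1,\dots,X_\ell)=\prod_{k=1}^n\Bigg(\Big(\sum_{i=1}^\ell a_{ik}X_i-b_k\Big)^{p-1}-1\Bigg),$$
which has degree at most $(p-1)n$. Let
$$\Pi=\sum_{(m_{ik})}\prod_{i,k}\frac{a_{ik}^{m_{ik}}}{m_{ik}!},$$
where the sum runs over the nonnegative integer matrices with $\sum_km_{ik}=u_i$ and $\sum_im_{ik}=p-1$. By the multinomial theorem, $\tau(L^u)=\Pi\prod_iu_i!$, so that $\Pi\neq0$. In the same way, the coefficient of $\prod X_i^{u_i}$ in $P$ is $((p-1)!)^n\,\Pi\neq0$. By Theorem \ref{CN}, there is $x\in\prod S_i$ with $P(x)\neq0$, and such an $x$ solves (\ref{system}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Put $t_i=|T_i|$ and $w_i=t_i+1$. By (\ref{super}), the subspaces with $w(V)=p\dim V+1$ are closed under intersection. If there are any, choose a term $a_j$ in the smallest one; otherwise choose $j$ arbitrarily. Theorem \ref{edmonds} $(ii)$ provides a balanced vector $s\ge w-1_j$. As $s_j\ge t_j\ge1$, Theorem \ref{key} gives a basis $B$ containing $j$ with $\tau(L^{s-1_B})\neq0$.

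We claim that $\tau(L^u)\neq0$ for some $u\ge t$ with $|u|=(p-1)n$. If $s_j>t_j$, we take $u=s-1_B$. If $s_j=t_j$, put $I=B\setminus\{j\}$, and choose $h\in\F_p^n$ with $L_j(h)=1$ and $L_i(h)=0$ for $i\in I$. In characteristic $p$, the monomial $(y_1\cdots y_n)^{p-1}$ occurs in no derivative. Differentiating $L^{s-1_I}$ in the direction $h$, we obtain
$$\sum_{i\notin I}s_iL_i(h)\,\tau\big(L^{s-1_I-1_i}\big)=0.$$
The term $i=j$ is nonzero, because $1\le t_j\le p-1$. So the term of some $i\notin B$ is nonzero as well, and $u=s-1_I-1_i$ proves the claim.

Now the polynomial
$$Q=L^{u-t}\prod_{i=1}^\ell\prod_{c\in T_i}(L_i-c)$$
has degree $(p-1)n$, and $\tau(Q)=\tau(L^u)\neq0$. By (\ref{sum}), there is $y\in\F_p^n$ with $Q(y)\neq0$, as required.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{torus}]
The hypothesis implies that at least two terms lie outside each hyperplane of $\mathbb{Q}^n$. So the $a_i$ span $\mathbb{Q}^n$, and each of them has a nonzero coefficient in some integer relation. As $K$ is divisible, the map $K^\ell\to K^n$ given by $x\mapsto\sum a_ix_i$ is onto, and its kernel projects onto each factor $K$. Choose $\xi$ uniformly at random in the fiber over $b$. Then each coordinate $\xi_i$ is uniform in $K$.

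Let $p$ be a large prime. Independently of $\xi$, choose $\theta$ uniformly among the points of $K$ with $p\theta=0$, and put
$$S_i=\{x\in\F_p:\xi_i+x\theta\in E_i\}.$$
Let $c_i(\nu)$, for $\nu\in\Z^r$, be the Fourier coefficients of the indicator function of $E_i$. By Parseval's identity,
$$\mathbb{E}\left(\frac{|S_i|}{p}-\mu(E_i)\right)^2=\sum_{\nu\neq0}|c_i(\nu)|^2\Pr(\nu\cdot\theta=0)\le\frac1p+\sum_{0\neq\nu\in p\Z^r}|c_i(\nu)|^2,$$
which tends to $0$ as $p\to\infty$. We can thus fix $p$, $\xi$ and $\theta$ such that each $(|S_i|-1)/p$ is as close to $\mu(E_i)$ as we wish.

For large $p$, every set of terms has the same rank modulo $p$ as over $\mathbb{Q}$. Hence the reduction of $A$ is liftable and (\ref{cond}) holds. By Theorem \ref{main}, there are $x_i\in S_i$ with $\sum a_ix_i=0$ in $\F_p^n$. The points $\xi_i+x_i\theta\in E_i$ then form a solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{devos}]
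Let $A$ consist of the columns of $M$, with the sets $X_i$, and of the opposites of the standard basis vectors, with the sets $Y_i$. It is liftable by Proposition \ref{classes} $(iii)$. Each of the two bases has at least $\codim V$ terms outside a subspace $V$. So the left-hand side of (\ref{cond}) is at least
$$\big((k+1)+(p-k-1)\big)\codim V=p\codim V,$$
and we apply Theorem \ref{main} with $b=0$.
\end{proof}

\section{The span of the $0$-$1$ solutions}
\label{section : null}

A linear form which is constant on $\mathcal{S}_A^b$ can be regarded as one more equation. We therefore apply Theorem \ref{main} in dimension $n+1$.

\begin{proof}[Proof of Theorem \ref{null}]
By Theorem \ref{main} and Proposition \ref{classes}, the set $\mathcal{S}_A^b$ is nonempty. Suppose that its affine hull has dimension less than $\ell-n$. Then there are $\gamma\in\F_p$ and a vector $c\in\F_p^\ell$, not in the row space of the matrix with columns $a_i$, such that $c\cdot x=\gamma$ for all $x\in\mathcal{S}_A^b$. Consider the sequence $\hat A$ in $\F_p^{n+1}$ with terms
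$$\hat a_0=(0,1)\quad\text{and}\quad\hat a_i=(a_i,c_i)\quad\text{for }i\in[1,\ell].$$

We first show that $\hat A$ is liftable. If $n=1$, this is Proposition \ref{classes} $(i)$. Otherwise, we use the exchange argument of \cite[Lemma 4.1]{BG}. Suppose that $a_i=a_j$ with $i\neq j$. The sets $S_i=\{1\}$, $S_j=\{0\}$ and $S_k=\{0,1\}$ for $k\neq i,j$ satisfy (\ref{cond}). So there is $x\in\mathcal{S}_A^b$ with $(x_i,x_j)=(1,0)$. Exchanging these two coordinates gives another element of $\mathcal{S}_A^b$, whence $c_i=c_j$. Thus $\hat A$ takes at most $m+1$ values, and Proposition \ref{classes} $(iii)$ applies. In both cases, we also have $n+1\le p$.

Now give $\hat a_0$ the set $\F_p^*$, and the other terms the set $\{0,1\}$. Let $W$ be a proper subspace of $\F_p^{n+1}$, let $V$ be its projection to $\F_p^n$, and let $\sigma$ be the left-hand side of (\ref{cond}) for $\hat A$ and $W$. There are three cases.

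\smallskip
$\bullet$ If $\hat a_0\in W$, then $\codim W=\codim V$, and $\sigma>p\codim W$.

\smallskip
$\bullet$ If $\hat a_0\notin W$ and $V$ is proper, then $\codim W=\codim V+1$, and
$$\sigma\ge(p-2)+(p\codim V+1)=p\codim W-1.$$

\smallskip
$\bullet$ If $\hat a_0\notin W$ and $V=\F_p^n$, then $W$ is the graph of a linear form. By the choice of $c$, some $\hat a_i$ with $i\ge1$ lies outside $W$. So $\sigma\ge(p-2)+1=p\codim W-1$.

\smallskip
Theorem \ref{main}, with right-hand side $(b,\gamma)$, now yields $x\in\mathcal{S}_A^b$ and $x_0\neq0$ such that $c\cdot x+x_0=\gamma$. This contradicts $c\cdot x=\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reconstruction}]
By Theorem \ref{null}, the set $\mathcal{S}_A$ spans the kernel of the map $x\mapsto\sum a_ix_i$, which has dimension $\ell-n$. As noted in \cite{BG}, every element of $\mathcal{S}_A$ is a sum of minimal ones. So the minimal elements span this kernel too, which gives the first assertion. If $\mathcal{S}_A\subset\mathcal{S}_{A'}$, then every linear relation among the terms of $A$ holds for $A'$, so that $A'$ is a linear image of $A$. The converse is clear.
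\end{proof}

\section{A concluding remark}
\label{section : conclusion}

Let $p$ be odd and let $e_1,\dots,e_n$ be the standard basis of $\F_p^n$. Take the terms $e_k$ with the set $\F_p\setminus\{-1\}$ and, for $k<n$, the terms $e_k+e_{k+1}$ and $e_k-e_{k+1}$ with the set $\{0,1\}$. The nonzero minors of this integer matrix are powers of $2$ up to sign, so the sequence is liftable. With $s_i=|S_i|-1$, we have
$$|s|=(p-2)n+2(n-1)=pn-2.$$
Hence (\ref{cond}) is missed by one for $V=0$.

It holds for all other $V$. To see this, split the terms lying in $V$ into connected groups according to their supports. A group supported on $k$ consecutive coordinates either has rank $k$ and weight at most $pk-2$, or has rank and weight both equal to $k-1\ge1$. So $s(V)\le p\dim V-1$ whenever $V\neq0$.

However, $b=-e_n$ is not attained. The two terms $e_k\pm e_{k+1}$ contribute to the coordinates $k$ and $k+1$ a pair $(u_k,v_k)$ among $(0,0)$, $(2,0)$ and $(1,\pm1)$. Put $v_0=0$. If $k<n$ and $v_{k-1}=0$, then the $k$-th equation forces $u_k\neq1$, so that $v_k=0$. Thus $v_{n-1}=0$, and the last equation has no solution. The bound in Theorem \ref{main} is therefore exact in every dimension.

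\medskip
We have not been able to remove the assumptions that $n\le p$ and that $A$ is liftable. They are used only to invoke Theorem \ref{DI} $(iii)$, and we know of no sequence for which Theorem \ref{key} fails. A proof of that theorem for all sequences would give the conjecture of DeVos for every prime, as well as the additive basis conjecture with $c(p)=p$.

\end{document}
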